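\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A lattice proof of the law of large numbers for critical first-passage percolation on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the sites of the triangular lattice independent passage times, equal to $0$ or $1$ with probability $1/2$ each. Yao proved that the point to point time $a_{0,n}$ and the point to line time $b_{0,n}$ satisfy $a_{0,n}/\log n\to\mu$ in probability but not almost surely, and $b_{0,n}/\log n\to\mu/2$ almost surely. The known proofs pass through the conformal loop ensemble CLE$_6$. We give a short proof that takes no scaling limit and uses only the Russo--Seymour--Welsh estimate. It rests on a discrete Cauchy formula for a loop observable, which also yields the value $\mu=1/(\sqrt3\pi)$.

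\medskip
\noindent\textbf{Keywords:} critical percolation; first-passage percolation; discrete holomorphicity; law of large numbers.

\noindent\textbf{AMS MSC:} 60K35; 82B43.
\end{abstract}

\section{Introduction}

First-passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW}, studies the random metric obtained by putting independent weights on a lattice. Passage times grow linearly with distance when zero weights are subcritical, and sublinearly otherwise \cite{K}. This note concerns the borderline case on the triangular lattice.

Let $\mathbb T$ be the lattice with site set $\mathbb V=\{x+ye^{i\pi/3}:x,y\in\mathbb Z\}\subset\mathbb C$, with a bond between any two sites at distance $1$. The weights $t(x)$, $x\in\mathbb V$, are independent, and
\begin{equation}\label{law}
P(t(x)=0)=P(t(x)=1)=\tfrac12 .
\end{equation}
A site is \textbf{open} if its weight is $0$ and \textbf{closed} otherwise. The \textbf{passage time} of a path is the sum of the weights of its sites. We write $T(A,B)$ for the least passage time of a path from $A$ to $B$, and call a minimizing path a \textbf{geodesic}. For integers $n\ge1$ put
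\[
a_{0,n}:=T(0,n),\qquad b_{0,n}:=T\big(0,\{x\in\mathbb V:\operatorname{Re}x\ge n\}\big).
\]

Chayes, Chayes and Durrett \cite{CCD} showed that critical passage times have mean of order $\log n$. Kesten and Zhang \cite{KZ} proved a central limit theorem and predicted that the means, divided by $\log n$, converge. Yao \cite{Y14} obtained the law of large numbers by combining their martingale estimates with the full scaling limit of Camia and Newman \cite{CN}, bounds on arm exponents and the subadditive ergodic theorem. In \cite{Y18} he gave a second argument, which identifies the constant. It turns passage times into numbers of interface loops by color switching, passes to CLE$_6$, and applies the conformal radius formula of Schramm, Sheffield and Wilson \cite{SSW}. The extension to general critical weights by Damron, Hanson and Lam \cite{DHL} takes this result as an input. Our purpose is to prove the theorem of \cite{Y14}, with the constant of \cite{Y18}, directly on the lattice.

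\begin{theorem}\label{main}
Assume \eqref{law} and let $\mu=1/(\sqrt3\pi)$. Then
\begin{align}
\lim_{n\to\infty}\frac{a_{0,n}}{\log n}&=\mu\quad\text{in probability},\label{tha}\\
\lim_{n\to\infty}\frac{b_{0,n}}{\log n}&=\frac\mu2\quad\text{a.s.}\label{thb}
\end{align}
Moreover $\liminf_{n}a_{0,n}/\log n=\mu/2$ a.s., so the convergence in \eqref{tha} is not almost sure.
\end{theorem}

\begin{remark}
The only percolation result we quote is the Russo--Seymour--Welsh (RSW) estimate, Lemma \ref{rsw}. We need neither Cardy's formula nor SLE, and we use no arm exponent, martingale estimate or ergodic theorem. The proof also gives the mean passage time to distance $n$ up to a bounded error (Corollary \ref{mean}). It does not give the variance asymptotics of \cite{Y18}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Lemma \ref{switch} is a version of \cite[Proposition 2.4]{Y18}, with a shorter proof. Loop configurations with a marked endpoint, and their grouping into triples, come from the proof by Khristoforov and Smirnov \cite{KS} of Smirnov's theorem \cite{S01}. That paper is the closest to ours in method. The cancellation between a loop and its two traversals is the mechanism behind parafermionic observables \cite{S10,DCS}. Discrete holomorphicity was used in place of SLE in \cite{HS}, to count clusters joining two boundary arcs, and in \cite{KSS}, to prove Schramm's formula. Giving a special weight to the loops around a point is a Coulomb gas device, which Cardy \cite{C} used to predict their mean number. What we add is the observable \eqref{defH}, which we have not found in the literature, and its use to obtain the mean and the concentration together.
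\end{remark}

For an integer $r\ge1$, let $D_r$ be the closed hexagon with corners $re^{i\pi k/3}$, $0\le k\le5$. Put $B(r):=\mathbb V\cap D_r$ and $\partial B(r):=\mathbb V\cap\partial D_r$. These are the ball and the sphere of radius $r$ for the graph distance. Define
\[
c_n:=T(0,\partial B(n)),\qquad \nu:=\frac\mu2=\frac1{2\sqrt3\pi}.
\]
The sequence $c_n$ is nondecreasing.

\medskip
\noindent\emph{Idea of the Proof.} The time $c_n$ has the law of the number of interface loops around $0$ in a hexagon. We add to the loops a path $\gamma$ from a fixed boundary point to a variable point $z$. Each loop around $0$ gets the weight $s=2\cos(\pi/3+2\pi\lambda)$, and the path gets the weight $\exp(\lambda\int_\gamma d\zeta/\zeta)$. With this choice of $s$, the expected weight is discretely holomorphic in $z$. It is close to $E[s^{c_n}]$ on the boundary, and close to $n^{-\lambda}$ times a characteristic function near the origin. Cauchy's formula compares the two values. Differentiating at $\lambda=0$ gives $Ec_n=\nu\log n+O(1)$, and taking $\lambda$ of order $(\log n)^{-1/2}$ gives concentration. Open circuits then carry the result from $c_n$ to $a_{0,n}$ and $b_{0,n}$.

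\medskip
The letter $C$ stands for a finite constant whose value can vary. Neither $C$ nor the constants in $O(\cdot)$ depend on $n$, $\lambda$ or the position in the lattice. Error terms may be complex.

\section{Preliminary results}

We use the RSW estimate \cite{R,SW} in the following standard form; see \cite{W} for the triangular lattice.

\begin{lemma}[RSW]\label{rsw}
There are $\alpha>0$ and $C$ such that, for all integers $1\le r<R$,
\[
P\big(\text{no open circuit in }B(R)\setminus B(r)\text{ surrounds }B(r)\big)\le C(r/R)^\alpha .
\]
\end{lemma}

We may assume $\alpha\le1/15$. Taking $r=1$ gives
\begin{equation}\label{arm}
P\big(\text{a closed path joins }0\text{ to }\partial B(R)\big)\le CR^{-\alpha}.
\end{equation}

In the rest of this section $n\ge3$ and $D:=D_{n+1}$. Given a coloring $\sigma:B(n+1)\to\{0,1\}$, call a bond \textbf{bichromatic} if its ends have different colors. Let $\kappa_\sigma(x)$ be the least number of bichromatic bonds on a path in $B(n+1)$ from $x$ to $\partial B(n+1)$.

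\begin{lemma}\label{switch}
If $\sigma$ is uniformly random on $B(n)$ and zero on $\partial B(n+1)$, then $\kappa_\sigma(0)$ has the same law as $c_n$.
\end{lemma}

\begin{proof}
Reset $t$ to zero on $\partial B(n+1)$ and let $d(x):=T(x,\partial B(n+1))$ for $x\in B(n+1)$. Then $d(0)=c_n$, $d$ vanishes on $\partial B(n+1)$, and
\[
d(x)=t(x)+\min_{y\sim x}d(y),\qquad x\in B(n).
\]
So $d$ determines $t$, and $d$ changes by at most $1$ along each bond. Put $\sigma:=d\bmod2$. A bond is bichromatic exactly when $d$ changes along it. Hence every path from $x$ to $\partial B(n+1)$ has at least $d(x)$ bichromatic bonds. A geodesic has exactly $d(x)$ of them, because $d$ is nonincreasing along it. Thus $\kappa_\sigma=d$, and $\sigma$ determines $t$. The map $t\mapsto\sigma$ from $\{0,1\}^{B(n)}$ to itself is therefore injective. It is then a bijection and preserves the uniform measure.
\end{proof}

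We now describe the loop configurations of \cite{KS}. The hexagon $D$ is tiled by triangles of $\mathbb T$. Join the center of each triangle to the midpoints of its three sides by segments, called \textbf{half-edges}. This gives a planar graph $G$, which is a piece of the honeycomb lattice with subdivided edges. Centers have degree $3$, interior midpoints have degree $2$, and midpoints on $\partial D$ have degree $1$. Fix a midpoint $u\in\partial D$, and note that $n/2\le|u|\le2n$.

For a vertex $z$ of $G$, let $\Omega_z$ be the family of sets $\xi$ of half-edges whose vertices of odd degree are exactly $u$ and $z$. When $z=u$ we mean that all degrees are even. Write $P_z$ and $E_z$ for the uniform measure on $\Omega_z$ and its expectation. Symmetric difference with a fixed path of $G$ from $z$ to $z'$ is a bijection from $\Omega_z$ to $\Omega_{z'}$.

Since degrees are at most $3$, each $\xi\in\Omega_z$ splits uniquely into a simple path $\gamma=\gamma(\xi)$ from $u$ to $z$ and a family of pairwise disjoint simple loops. The path is a single point if $z=u$. The loops avoid $\gamma$, with one exception: if $z$ is a center of degree $3$ in $\xi$, then one loop meets $\gamma$, at $z$ only. Define
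\[
N(\xi):=\text{the number of loops of $\xi$ that surround }0.
\]

Suppose that $z$ is a midpoint on $\partial D$. Color $\partial B(n+1)$ so that the color changes exactly at $u$ and $z$, using only the color $0$ if $z=u$. For an extension $\sigma$ of these colors to $B(n+1)$, let $\xi(\sigma)$ consist of the half-edges that end at midpoints of bichromatic bonds. As $D$ is simply connected, $\sigma\mapsto\xi(\sigma)$ is a bijection from the colorings of $B(n)$ onto $\Omega_z$. Moreover,
\begin{equation}\label{Nkappa}
N(\xi(\sigma))=\kappa_\sigma(0).
\end{equation}
Indeed, a path from $0$ to the boundary must cross every loop around $0$. Conversely, the sites in each component of $D\setminus\xi(\sigma)$ form one monochromatic cluster. So a path can reach the boundary by crossing each loop around $0$ once and crossing nothing else.

For a center $v$, let $L_v\subset\Omega_v$ be the event that some loop passes through $v$ and surrounds $0$.

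\begin{lemma}\label{rare}
For every center $v$, we have $P_v(L_v)\le C|v|^{-\alpha}$.
\end{lemma}

\begin{proof}
Condition on $\gamma$. Then $\xi\setminus\gamma$ is uniform among the elements of $\Omega_u$ that share no half-edge with $\gamma$. These correspond to the colorings, zero on $\partial B(n+1)$, in which no bond with midpoint on $\gamma$ is bichromatic. Consecutive such bonds share a site, and the first one lies on $\partial D$. The condition therefore says that all their ends have color $0$. The remaining sites of $B(n)$ have independent uniform colors. Thus the sites of color $1$ are stochastically dominated by the closed sites of \eqref{law}.

A loop through $v$ that surrounds $0$ meets the ray $\{-rv:r>0\}$, so it reaches distance $|v|$ from $v$. The ends of color $1$ of the bonds that it crosses form a connected set. Hence, on $L_v$, one of the three corners of the triangle centered at $v$ is joined by a path of color $1$ to distance at least $|v|-2$. Now apply \eqref{arm}.
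\end{proof}

Next we define the observable. For $0\le\lambda\le\alpha/2$ put
\[
s=s(\lambda):=2\cos\Big(\frac\pi3+2\pi\lambda\Big),\qquad \tau:=e^{2\pi i/3}.
\]
Then $1/2\le s\le1$ and $s=1-\lambda/\nu+O(\lambda^2)$. The value of $s$ is chosen so that
\begin{equation}\label{magic}
s+\tau e^{-2\pi i\lambda}+\tau^2e^{2\pi i\lambda}=s+2\cos\Big(\frac{2\pi}3-2\pi\lambda\Big)=0 .
\end{equation}
For $\xi\in\Omega_z$ let
\begin{equation}\label{defH}
H(\xi):=s^{N(\xi)}\exp\Big(\lambda\int_{\gamma(\xi)}\frac{d\zeta}\zeta\Big)
=s^{N(\xi)}\,|z/u|^\lambda\,e^{i\lambda\Theta(\xi)},
\end{equation}
where $\Theta(\xi)$ is the total increase of $\arg\zeta$ along $\gamma(\xi)$. When the segment $[w',w]$ avoids $0$, we write $(w/w')^\lambda:=\exp(\lambda\int_{[w',w]}d\zeta/\zeta)$. On each bond of $D$ not incident to $0$, with midpoint $z$, define
\[
F(w):=E_z[H]\,(w/z)^\lambda .
\]
We only integrate $F$ along bonds, so its values at sites play no role. All contours below are oriented counterclockwise.

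\begin{lemma}\label{local}
If $\Delta\subset D$ is a lattice triangle with center $v$ and $0\notin\Delta$, then
\[
\Big|\oint_{\partial\Delta}F(w)\,\frac{dw}w\Big|\le C\lambda\,n^{-\lambda}\,|v|^{\lambda-2-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $S_0,S_1,S_2$ be the sides of $\Delta$ in counterclockwise order, with midpoints $z_0,z_1,z_2$. Indices are taken modulo $3$. For $\xi\in\Omega_v$, let $\xi_j\in\Omega_{z_j}$ be the symmetric difference of $\xi$ and the half-edge $[v,z_j]$. Put
\[
h_j:=H(\xi_j)\,(v/z_j)^\lambda,\qquad g_j:=E_v[h_j].
\]
Since $\xi\mapsto\xi_j$ is a bijection, $F(w)=g_j\,(w/v)^\lambda$ on $S_j$. The factor $(v/z_j)^\lambda$ has the effect of prolonging the path of $\xi_j$ from $z_j$ to $v$.

Suppose that $\gamma(\xi)$ arrives at $v$ through $z_k$. There are three cases.

\begin{itemize}
\item \emph{No loop passes through $v$.} Then $\xi_j$ is obtained by shortening or extending $\gamma$ by one half-edge, and $h_0=h_1=h_2=H(\xi)$.

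\item \emph{A loop $\ell$ passes through $v$ and does not surround $0$.} In $\xi_k$ the path is shortened and $\ell$ is kept. In $\xi_{k+1}$ and $\xi_{k+2}$ the loop is opened and becomes the last part of the path, once in each direction. Since $\ell$ is not counted by $N$ and $\int_\ell d\zeta/\zeta=0$, again $h_0=h_1=h_2=H(\xi)$.

\item \emph{A loop $\ell$ passes through $v$ and surrounds $0$}, that is, $L_v$ occurs. The three configurations are as in the previous case, but now opening $\ell$ lowers $N$ by one. The prolonged path of $\xi_{k+1}$ runs around $\ell$ in the direction $z_{k+1}\to v\to z_{k+2}$, which has $[v,z_k]$ on its left. This half-edge lies outside $\ell$, because $\gamma$ starts on $\partial D$ and meets $\ell$ only at $v$. So this direction is clockwise, and the direction for $\xi_{k+2}$ is counterclockwise. Therefore
\[
(h_k,h_{k+1},h_{k+2})=s^{-1}H(\xi)\,\big(s,\;e^{-2\pi i\lambda},\;e^{2\pi i\lambda}\big).
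\]
\end{itemize}

In every case $\sum_j\tau^jh_j=0$, by $1+\tau+\tau^2=0$ or by \eqref{magic}. As $s\le1$, we have $|H(\xi)|\le|v/u|^\lambda$, and so $|h_j-h_0|\le C\lambda|v/u|^\lambda\mathbf 1_{L_v}$. Taking expectations and using Lemma \ref{rare}, we get
\begin{equation}\label{CR}
\sum_j\tau^j(g_j-g_0)=0,\qquad |g_j-g_0|\le C\lambda\,n^{-\lambda}|v|^{\lambda-\alpha}.
\end{equation}

The function $f(w):=(w/v)^\lambda/w$ is holomorphic near $\Delta$, and $f(w)=1/v+O(|v|^{-2})$ on $\Delta$. The oriented side $S_j$ has vector $\tau^je$, where $e$ is the vector of $S_0$. Hence the integrals $I_j:=\int_{S_j}f(w)\,dw$ satisfy
\[
\sum_jI_j=0,\qquad I_j=\frac{\tau^je}{v}+O(|v|^{-2}).
\]
Together with the identity in \eqref{CR}, this gives
\[
\oint_{\partial\Delta}F(w)\,\frac{dw}w=\sum_jg_jI_j=\sum_j(g_j-g_0)\Big(I_j-\frac{\tau^je}v\Big).
\]
The inequality in \eqref{CR} finishes the proof.
\end{proof}

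Summing over the triangles gives the Cauchy formula.

\begin{proposition}\label{cauchy}
There are $\lambda_0>0$ and $C$ with the following property. For each $n\ge3$ there is a real random variable $\Theta_n$, taking finitely many values, such that
\begin{equation}\label{key}
\Big|\,n^\lambda E\big[s(\lambda)^{c_n}\big]-E\big[e^{i\lambda\Theta_n}\big]\Big|\le C\lambda,\qquad 0\le\lambda\le\lambda_0 .
\end{equation}
\end{proposition}

\begin{proof}
Sum Lemma \ref{local} over the triangles of $D$ that do not contain $0$. They tile the region between $\partial D_1$ and $\partial D$, and bonds shared by two of them cancel. Since $\lambda\le\alpha/2$ and $\sum_v|v|^{-2-\alpha/2}<\infty$, we obtain
\begin{equation}\label{two}
\frac1{2\pi i}\oint_{\partial D}F(w)\,\frac{dw}w=\frac1{2\pi i}\oint_{\partial D_1}F(w)\,\frac{dw}w+O(\lambda n^{-\lambda}).
\end{equation}

First let $z$ be a midpoint on $\partial D$. If $z\ne u$, then $\gamma$ is a crosscut of $D$ that avoids $0$. With one of the two boundary arcs between $u$ and $z$, it forms a Jordan curve that does not surround $0$. Thus
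\[
\Big|\int_\gamma\frac{d\zeta}\zeta\Big|\le\oint_{\partial D}\frac{|d\zeta|}{|\zeta|}\le C,
\]
and this bound is trivial if $z=u$. Changing the colors on $\partial B(n+1)$ alters $\kappa_\sigma(0)$ by at most $1$, because a path may be stopped at its first boundary site. By \eqref{Nkappa} and Lemma \ref{switch}, the variable $N$ under $P_z$ can therefore be coupled with $c_n$ so that $|N-c_n|\le1$. It follows that $F(w)=(1+O(\lambda))E[s^{c_n}]$ uniformly on $\partial D$. So the left side of \eqref{two} is also $(1+O(\lambda))E[s^{c_n}]$.

Next let $z$ be one of the six midpoints on $\partial D_1$. It lies outside every loop, since $\gamma$ joins it to $\partial D$. A loop around $0$ must then meet the segment $[0,z]$, and it can do so only by passing through the one center on that segment. Hence $N\le1$. Also $|z/u|^\lambda=(1+O(\lambda))n^{-\lambda}$. By \eqref{defH}, on the bond with midpoint $z$,
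\[
F(w)=n^{-\lambda}\big(E_z[e^{i\lambda\Theta}]+O(\lambda)\big).
\]
The integral of $dw/w$ over each side of $D_1$ is $i\pi/3$. Let $\Theta_n$ have the law of $\Theta$ under $P_z$, with $z$ chosen uniformly from the six midpoints. This law does not depend on $\lambda$, and \eqref{two} becomes
\[
(1+O(\lambda))\,n^\lambda E[s^{c_n}]=E[e^{i\lambda\Theta_n}]+O(\lambda).
\]
The right side is bounded. Choosing $\lambda_0\le\alpha/2$ small enough, we may divide by the factor $1+O(\lambda)$, which gives \eqref{key}.
\end{proof}

\begin{corollary}\label{mean}
For all $n\ge3$,
\[
|Ec_n-\nu\log n|\le C\qquad\text{and}\qquad E|c_n-\nu\log n|\le C\sqrt{\log n}.
\]
\end{corollary}

\begin{proof}
Fix $n$. Both terms on the left of \eqref{key} are smooth in $\lambda$ and equal $1$ at $\lambda=0$. Divide by $\lambda$ and let $\lambda\downarrow0$. Since $s'(0)=-1/\nu$, we find
\[
\big|\log n-\nu^{-1}Ec_n-iE\Theta_n\big|\le C .
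\]
The real part gives the first bound.

Now let $Y:=\nu\log n-c_n$, take $\lambda:=\lambda_0/\sqrt{\log n}$, and put $\beta:=-\log s(\lambda)$. Then $\beta=\lambda/\nu+O(\lambda^2)$ and $\beta\ge\lambda/C$. A characteristic function is bounded by $1$, so \eqref{key} gives $E[s^{c_n}]\le Cn^{-\lambda}$. Hence
\[
\beta\,E[Y^+]\le E[e^{\beta Y}]=n^{\beta\nu}E[s^{c_n}]\le Cn^{\beta\nu-\lambda}=Ce^{O(\lambda^2\log n)}\le C .
\]
Thus $E[Y^+]\le C\sqrt{\log n}$. The second bound follows from the first, because $|Y|=2Y^+-Y$.
\end{proof}

\section{Proof of theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n_k:=2^{k^3}$. By Corollary \ref{mean},
\[
\sum_{k\ge2}E\Big|\frac{c_{n_k}}{\log n_k}-\nu\Big|\le C\sum_{k\ge2}k^{-3/2}<\infty ,
\]
so $c_{n_k}/\log n_k\to\nu$ a.s. As $c_n$ is nondecreasing and $\log n_{k+1}/\log n_k\to1$, we conclude that
\begin{equation}\label{slln}
\lim_{n\to\infty}\frac{c_n}{\log n}=\nu\quad\text{a.s.}
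\end{equation}

We shall use the following observation. Let $\mathcal C$ be an open circuit that surrounds a site $x$ and lies in $x+B(R)$. A geodesic from $x$ to $x+\partial B(R)$ meets $\mathcal C$, and travel along $\mathcal C$ costs nothing. Therefore
\begin{equation}\label{glue}
T(x,y)\le T(x,x+\partial B(R))\qquad\text{for all }y\in\mathcal C .
\end{equation}

We first prove \eqref{thb} and the last assertion of the theorem. Let $r_k:=2^{k^2}$. By Lemma \ref{rsw} and the Borel--Cantelli lemma, a.s. for all large $k$ there is an open circuit in $B(r_{k+1})\setminus B(r_k)$ that surrounds $B(r_k)$. The real axis is a union of bonds, so this circuit contains an integer $m_k$ with $r_k<m_k\le r_{k+1}$. By \eqref{glue},
\[
c_n\le b_{0,n}\le a_{0,m_k}\le c_{r_{k+1}}\qquad\text{for }r_{k-1}<n\le r_k .
\]
Since $\log r_{k+1}/\log r_{k-1}\to1$, \eqref{slln} gives \eqref{thb}. It also gives $a_{0,m_k}/\log m_k\to\nu$ a.s. As $a_{0,n}\ge c_n$ for every $n$, we get $\liminf_n a_{0,n}/\log n=\nu=\mu/2$ a.s.

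It remains to prove \eqref{tha}. Write $c'_r:=T(n,n+\partial B(r))$, which has the same law as $c_r$. Put $r:=\lfloor n/3\rfloor$ and $R:=\lceil n\log n\rceil$. The balls $B(r)$ and $n+B(r)$ are disjoint, so $a_{0,n}\ge c_r+c'_r$. By Lemma \ref{rsw}, with probability tending to $1$ some open circuit in $B(R)$ surrounds $B(n)$. This circuit surrounds both $0$ and $n$, and it lies in both $B(2R)$ and $n+B(2R)$. Applying \eqref{glue} at $0$ and at $n$, we find that with probability tending to $1$,
\[
c_r+c'_r\le a_{0,n}\le c_{2R}+c'_{2R}.
\]
Both $\log r$ and $\log(2R)$ are asymptotic to $\log n$. By \eqref{slln}, each of the four terms in these bounds, divided by $\log n$, tends to $\nu$ in probability. Hence $a_{0,n}/\log n\to2\nu=\mu$ in probability.
\end{proof}

\end{document}
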